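\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\title{Wave invariants for closed geodesics of commensurable lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n+1\ge2$, and let $U(t)=e^{it\sqrt\Delta}$. Guillemin [G] in the elliptic case, and Zelditch [Z.1], [Z.2, Theorem II] in general, proved that the wave invariants of the iterates of a non-resonant closed geodesic determine its quantum Birkhoff normal form. Iantchenko, Sj\"ostrand and Zworski [ISZ] extended this to semi-classical operators. The singularity of $\Tr U(t)$ at $t=T$, however, is a sum over all closed geodesics of length $T$. The spectral conclusions are therefore drawn for a simple length spectrum [Z.2, Corollary II.1], or for an orbit whose iterates share their periods with no other orbit [ISZ, \S5]. The survey [Z.3] points to cancellation among geodesics of equal length as the obstacle to going further.

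The purpose of this paper is to treat length spectra with multiplicities. We determine exactly what the wave invariants contain when any finite number of non-resonant geodesics have commensurable lengths. We show that resonant geodesics may be present as well, and that any infinite set of iterates can be used. We then show by examples that the qualifications in our statement are necessary.

Closed geodesics are unoriented, and $\gamma$ always denotes a primitive one. It has length $L_\gamma$, and its linear Poincar\'e map $P_\gamma$ has eigenvalues $e^{\pm\mu_1},\dots,e^{\pm\mu_n}$ with $\re\mu_j\le0$. We call $\gamma$ \emph{bumpy} if no eigenvalue is a root of unity. We call it \emph{non-resonant} if $\mu_1,\dots,\mu_n,2\pi i$ are independent over $\Q$; this is the non-degeneracy of [Z.2]. In that case the normal form expresses $\tau=\sqrt\Delta$ as a formal series in $\sigma=D_s$ and in $n$ commuting action operators $x=(x_1,\dots,x_n)$. Solving for $\sigma$, we write it as
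\[
i\sigma=i\tau-\omega_\gamma\cdot x-Q_\gamma(x;h),\qquad
\omega_\gamma=\frac{\mu}{L_\gamma},\qquad
Q_\gamma=\sum_{k\ge1}h^kQ_{\gamma k}(x),\qquad h=\frac1\tau,
\tag{0.1}
\]
where $Q_{\gamma k}$ is a polynomial of degree at most $k+1$.

Two non-resonant geodesics $\gamma,\gamma'$, possibly in different manifolds, will be called \emph{commensurable} if $L_{\gamma'}\in\Q L_\gamma$ and there is $A\in GL(n,\Q)$ with
\[
A^{t}\omega_{\gamma'}-\omega_\gamma\in\frac{2\pi i}{L_\gamma}\Q^n,\qquad
Q_{\gamma'}(Ax;h)=Q_\gamma(x;h).
\tag{0.2}
\]
Thus the normal forms agree to all orders after one rational linear change of the actions. For a commensurability class $\cC$ and $T>0$ put
\[
a^M_{\cC}(T)=\sum_{\substack{\gamma\subset M,\ \gamma\in\cC\\ NL_\gamma=T}}
\frac{L_\gamma\, i^{\ind\gamma^N}}{|\det(I-P_\gamma^N)|^{1/2}},
\tag{0.3}
\]
where $\ind$ is the Morse index.

We say that $M$ is of \emph{finite type at $L$} if only finitely many $\gamma$ have length in $\Q L$, and all of these are bumpy. A bumpy metric whose length spectrum (iterates included) has bounded multiplicities is of finite type at every $L$. Unlike simplicity, finite type passes to finite covers.

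\begin{stmt}{Theorem I.}
Let $M$ and $M'$ have the same dimension and be of finite type at $L$. Suppose that their wave traces have the same singularities at the points of $\Q_+L$, as is the case if they are isospectral. Then
\[
a^M_{\cC}(T)=a^{M'}_{\cC}(T)\qquad\text{for every class $\cC$ and every }T\in\Q_+L .
\]
The converse holds if all $\gamma$ with length in $\Q L$ are non-resonant.
\end{stmt}

So geodesics can mask one another only if their entire normal forms are commensurable. In the next two corollaries, $M$ and $M'$ are isospectral and of finite type at $L$, and only geodesics with length in $\Q L$ are considered.

\begin{stmt}{Corollary I.1.}
Suppose that within each of $M$ and $M'$, any two commensurable geodesics have isometric tubular neighborhoods. Then there is a bijection between the non-resonant geodesics of $M$ and of $M'$ which preserves the length and the full normal form, up to changing the signs of an even number of elliptic actions.
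\end{stmt}

The hypothesis is vacuous for a simple length spectrum, so this contains [Z.2, Corollary II.1]. The sign changes are invisible to the wave invariants even of a single geodesic, as (1.4) below shows.

\begin{stmt}{Corollary I.2.}
Let $\gamma\subset M$ be non-resonant.

\textup{(i)} If $P_\gamma$ has only real eigenvalues, or if no Poincar\'e map in $M$ has an eigenvalue of modulus one, then $M'$ contains a geodesic commensurable with $\gamma$.

\textup{(ii)} If $M$ and $M'$ are negatively curved and $\gamma$ is the only member of its class in $M$, then the class has exactly one member in $M'$. This member has the length and normal form of $\gamma$.

\textup{(iii)} If $M$ and $M'$ are surfaces without conjugate points, then their primitive closed geodesics are in a bijection which preserves lengths and normal forms.
\end{stmt}

In constant curvature, (iii) holds without any finiteness assumption, by theorems of Huber and of Doyle and Rossetti [DR]. Our second theorem weakens the finiteness assumption in general.

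\begin{stmt}{Theorem II.}
Let $M$ and $M'$ have the same dimension, and let $\Sigma$ be any infinite set of positive integer multiples of $L$. Suppose that the closed geodesics of $M$ and $M'$ with length in $\Sigma$ are iterates of finitely many bumpy ones, and that the wave traces have the same singularities at the points of $\Sigma$. Then for all but finitely many $T\in\Sigma$ we have $a^M_\cC(T)=a^{M'}_\cC(T)$ for every $\cC$.
\end{stmt}

\begin{stmt}{Corollary II.1.}
Let $M$ be negatively curved, let $M'$ be bumpy and isospectral to $M$, and let $\gamma\subset M$ be non-resonant. Then either $M'$ contains a geodesic commensurable with $\gamma$, or the greatest primitive length among the closed geodesics of length $NL_\gamma$ in $M\sqcup M'$ tends to infinity with $N$.
\end{stmt}

One would like the singularities at the points of $\Q_+L_\gamma$ to determine the normal form at $\gamma$ with no hypothesis on multiplicities. Theorem I differs from this in three ways: it involves commensurability, the sums (0.3) could vanish, and it assumes finite type. None of the three can be avoided.

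\begin{stmt}{Theorem III.}
In each case below, all closed geodesics of rational length are non-resonant, and only these geodesics are described.

\textup{(a)} Every closed manifold of dimension at least $3$ has two metrics whose wave traces have the same singularities on $\Q_+$, the first with three primitive geodesics and the second with two. All five are real hyperbolic of length $1$, and no two of their Poincar\'e maps are conjugate.

\textup{(b)} Every closed surface has a metric with two primitive geodesics, both elliptic of length $1$, whose wave trace is smooth near every positive integer.

\textup{(c)} There are two closed $5$-manifolds, with real hyperbolic geodesics of every positive integer length, whose wave traces have the same singularities on $\Q_+$, although no geodesic of one is commensurable with a geodesic of the other.
\end{stmt}

These manifolds are not claimed to be isospectral, and we do not decide whether the eigenvalues determine more than these singularities do. Cancellation to any finite order at a single length was obtained for convex billiards by Koval and Vig [KV].

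The proof of Theorems I and II has three steps. First, the Skolem--Mahler--Lech theorem turns a relation among wave invariants into an identity in which the length and the Floquet exponents are independent variables. It takes the place of the arguments with Kronecker's theorem and exponential sums in [DG], [F], [G], [Z.2], [ISZ]. Second, we eliminate all classes but one by a differential operator with constant coefficients. Third, the remaining class contributes a sum of products of reciprocals of hyperbolic sines. Such a sum decays at infinity, so it can satisfy a constant coefficient equation only if it is zero. The decay of such sums also underlies the vanishing theorem of Atiyah and Hirzebruch [AH].

In \S1 we describe how the wave invariants depend on the iterate. Theorems I and II are proved in \S2, the corollaries in \S3, and Theorem III in \S4.

\section{Preliminaries}

\subsection*{\S1.1: The trace formula}
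Suppose that $\det(I-P^N_\gamma)\ne0$ whenever $NL_\gamma=T$. There are then finitely many such $\gamma$, and $T$ is isolated in the length spectrum. By [DG], near $t=T$ and modulo smooth functions,
\[
\Tr U(t)\sim\frac1\pi\sum_\gamma\int_1^\infty e^{i(t-T)\tau}
\Big(1+\frac iT\partial_\tau\Big)w_\gamma(T)\,d\tau,\qquad
w_\gamma(T)=\sum_{k\ge0}w_{\gamma k}(T)h^k .
\tag{1.1}
\]
The term indexed by $\gamma$ is the contribution of the two orientations of $\gamma^N$. It defines $w_\gamma(T)$, since $1+iT^{-1}\partial_\tau$ is invertible on $\C[[h]]$. The coefficient $w_{\gamma0}(T)$ is the summand in (0.3). All coefficients are given by stationary phase, so they depend only on the jet of the metric along $\gamma$, and they vary continuously with the metric. We put $w_\gamma(T)=0$ if $T$ is not a multiple of $L_\gamma$.

\subsection*{\S1.2: Wave invariants and the normal form}
Let $\gamma$ be non-resonant, of length $L$. We use two results of [Z.2].

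First, by [Z.2, Theorem B], $\sqrt\Delta$ is conjugate, microlocally and to infinite order along $\gamma$, to an operator
\[
\mathcal P(D_s,x)=D_s+\sum_{k\ge0}p_k(x)D_s^{-k},\qquad \deg p_k\le k+1,
\tag{1.2}
\]
on $\R/L\Z\times\R^n$. We take for $x_j$ the complex linear combinations of the action operators that correspond to the $\mu_j$, so that $ip_0=\omega_\gamma\cdot x$. For an elliptic pair, $x_j$ is the positive harmonic oscillator. Solving $\tau=\mathcal P(\sigma,x)$ gives (0.1).

Second, by [Z.2, \S5], one orientation of $\gamma^N$ contributes the singularity at $t=NL$ of $\sum_{\sigma\in(2\pi/L)\N}\Tr e^{it\mathcal P(\sigma,x)}$. Here one expands in powers of $\sigma^{-1}$ and $t-NL$, and the transversal traces are derivatives of the metaplectic character (see also [ISZ, Proposition 3.1]):
\[
\Tr q(x)e^{N\mu\cdot x}=\epsilon_\gamma^N\,(q(\partial)\chi)(N\mu),\qquad
\chi(\xi)=\prod_{j=1}^n\frac{e^{\xi_j/2}}{1-e^{\xi_j}} .
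\tag{1.3}
\]
The Maslov factor satisfies $\epsilon_\gamma^4=1$. A pair of negative eigenvalues adds a reflection to the model, which amounts to adding $\pi i$ to $\mu_j$ and changing $\epsilon_\gamma$. A different choice of the logarithms $\mu_j$ changes $\epsilon_\gamma$ but not $Q_\gamma$. Two normal forms are regarded as equal if the numbers $e^{\mu_j}$ and the series $Q$ agree after a permutation of the actions.

By Poisson summation, the singularity at $T=NL$ comes from $\frac L{2\pi}\int e^{-iT\sigma}\Tr e^{it\mathcal P}d\sigma$. We change the variable from $\sigma$ to $\tau$. By (0.1),
\[
e^{-iT\sigma}d\sigma=e^{-iT\tau}\Big(1+\frac iT\partial_\tau\Big)e^{T\omega_\gamma\cdot x+TQ_\gamma(x;h)}d\tau .
\]
Comparison with (1.1) gives
\[
w_\gamma(T)=L_\gamma\,\epsilon_\gamma^N\,\big[e^{TQ_\gamma(\partial;h)}\chi\big](T\omega_\gamma),\qquad T=NL_\gamma .
\tag{1.4}
\]
Note that $\chi$ is odd and $4\pi i$-periodic in each variable.

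\subsection*{\S1.3: Resonant geodesics}
For a resonant geodesic we need only the following.

\begin{stmt}{(1.5) Lemma.}
Let $\gamma$ be bumpy. For a suitable choice of the $\mu_j$ and of $\epsilon_\gamma$ with $\epsilon_\gamma^4=1$, and for every $k$,
\[
\det(I-P_\gamma^N)^{k+1}w_{\gamma k}(NL_\gamma)=\epsilon_\gamma^N\,\Pi_k(N,e^{N\mu_1/2},\dots,e^{N\mu_n/2}),
\]
where $\Pi_k$ is a polynomial in $N$ and a Laurent polynomial in the other variables.
\end{stmt}

\begin{proof}
Suppose first that $\gamma$ is non-resonant. The coefficient of $h^k$ in $e^{TQ_\gamma(\partial;h)}$ has order at most $2k$ and degree at most $k$ in $T$. Also $\det(I-P_\gamma^N)=\prod_j(-4\sinh^2(N\mu_j/2))$. So (1.4) gives the claim, with degree at most $k$ in $N$ and exponents at most $2k+1$ in absolute value. The left side, as a sequence in $N$, therefore satisfies the linear recurrence with characteristic polynomial
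\[
\prod_{m\in\Z^n,\ |m_j|\le2k+1}\big(X-\epsilon_\gamma e^{m\cdot\mu/2}\big)^{k+1}.
\]

Metrics with only non-resonant closed geodesics are $C^\infty$-dense [KT], [An]. Approximate the given metric by a sequence of these. A bumpy $\gamma$ persists, by the implicit function theorem. Choose $|\operatorname{Im}\mu_j|\le\pi$, and pass to a subsequence on which $\mu$ converges and $\epsilon$ is constant. The recurrence passes to the limit, and all its solutions have the stated form.
\end{proof}

We put $\omega_\gamma=\mu/L_\gamma$ in the resonant case too.

\section{Separation of the classes: Proofs of Theorems I and II}

Let $\Gamma$ be a finite family of bumpy geodesics in manifolds of dimension $n+1$, all with length in $\Q L_0$. Choose $\theta\in\C^r$ such that $\theta_1,\dots,\theta_r,2\pi i/L_0$ are independent over $\Q$ and
\[
\omega_\gamma=B_\gamma\theta+\frac{2\pi i}{L_0}\kappa_\gamma\qquad(\gamma\in\Gamma),
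\]
where $B_\gamma$ is an $n\times r$ matrix of even integers and $\kappa_\gamma\in\Q^n$. Put $E_\gamma=B_\gamma^t\C^n\subset\C^r$. Then $\gamma$ is non-resonant exactly when $\dim E_\gamma=n$. In that case we regard $Q_\gamma$ as a series of polynomials on $E_\gamma$, through the isomorphism $B_\gamma^t$.

The first condition in (0.2) says that $B_{\gamma'}^tA=B_\gamma^t$. Hence $\gamma$ and $\gamma'$ are commensurable exactly when $E_\gamma=E_{\gamma'}$ and the two series agree on this space. For each class $\cC$ meeting $\Gamma$, let $E_\cC$ be the common space, and fix an extension $Q_\cC$ of the common series to a series of polynomials on $\C^r$.

Choose an integer $d>0$ with $d\kappa_\gamma\in2\Z^n$ and $dL_0/L_\gamma\in4\Z$ for all $\gamma\in\Gamma$. For $\nu\in\Z$ put
\[
\cT_\nu=\{NL_0:\ N\ge1,\ N\equiv\nu \bmod d\},\qquad
R_{\gamma\nu}(z)=c_{\gamma\nu}\,\chi(B_\gamma z+2\pi i\nu\kappa_\gamma),\quad z\in\C^r .
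\]
Here $c_{\gamma\nu}=L_\gamma\epsilon_\gamma^{\nu L_0/L_\gamma}$ if $\nu L_0/L_\gamma\in\Z$, and $c_{\gamma\nu}=0$ otherwise. For $T\in\cT_\nu$ we have $T\omega_\gamma\equiv B_\gamma T\theta+2\pi i\nu\kappa_\gamma$ modulo $4\pi i\Z^n$. By (1.4) and the chain rule,
\[
w_\gamma(T)=\big[e^{TQ_\cC(\partial_z;h)}R_{\gamma\nu}\big](T\theta)\qquad(\gamma\in\cC,\ T\in\cT_\nu).
\tag{2.1}
\]

Call $\Psi(T,z)$ \emph{admissible} if it is a quotient whose numerator is a polynomial in $T,e^{\pm z_1},\dots,e^{\pm z_r}$, and whose denominator is a polynomial in the $e^{\pm z_j}$ that does not vanish at any $z=T\theta$ with $T\in\cT_\nu$. The coefficients of the bracket in (2.1) are admissible. For resonant $\gamma$, Lemma (1.5) gives $w_\gamma(T)=\Psi_\gamma(T,T\theta)$ on $\cT_\nu$, where $\Psi_\gamma$ is a series in $h$ whose coefficients are admissible and depend on $z$ only through $B_\gamma z$.

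\begin{stmt}{(2.2) Lemma.}
If $\Psi$ is admissible and $\Psi(T,T\theta)=0$ for infinitely many $T\in\cT_\nu$, then $\Psi\equiv0$.
\end{stmt}

\begin{proof}
We use the Skolem--Mahler--Lech theorem [Le] in the following form. Let $\lambda_1,\dots,\lambda_l\in\C^*$ be such that no quotient of two of them is a root of unity, and let $f_1,\dots,f_l$ be polynomials, not all zero. Then $\sum f_j(N)\lambda_j^N$ has only finitely many zeros $N\in\N$.

At $T=NL_0$, the numerator of $\Psi$ is a sum of this form with bases $e^{L_0m\cdot\theta}$, $m\in\Z^r$. By the choice of $\theta$, no quotient of two of these is a root of unity. So the numerator is zero.
\end{proof}

\begin{stmt}{(2.3) Proposition.}
Let $m_\gamma\in\C$, and suppose that $\sum_{\gamma\in\Gamma}m_\gamma w_\gamma(T)=0$ for infinitely many $T\in\cT_\nu$. Then for every class $\cC$,
\[
R_\cC:=\sum_{\gamma\in\Gamma\cap\cC}m_\gamma R_{\gamma\nu}\equiv0 .
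\]
Consequently $\sum_{\gamma\in\Gamma\cap\cC}m_\gamma w_\gamma(T)=0$ for all $T\in\cT_\nu$.
\end{stmt}

\begin{proof}
Apply Lemma (2.2) to the coefficient of each power of $h$. Identically in $T$ and $z$, we get
\[
\sum_{\cC'}e^{TQ_{\cC'}(\partial_z;h)}R_{\cC'}(z)+\sum_{\gamma\text{ resonant}}m_\gamma\Psi_\gamma(T,z)=0 .
\tag{2.4}
\]

Fix a class $\cC$ meeting $\Gamma$, and put $E=E_\cC$. If $E_\gamma\ne E$, then $E\not\subset E_\gamma$, because $\dim E_\gamma\le n=\dim E$. So there is $u_\gamma\in\ker B_\gamma$ such that the linear form $\xi\mapsto u_\gamma\cdot\xi$ is not zero on $E$. The derivative $u_\gamma\cdot\partial_z$ annihilates the term of $\gamma$ in (2.4). Let $D$ be the product of these derivatives. Apply $D$ to (2.4) and take the coefficient of $T^k$:
\[
\sum_{\cC':\ E_{\cC'}=E}Q_{\cC'}(\partial_z;h)^k\,DR_{\cC'}=0\qquad(k=0,1,2,\dots).
\]
These operators lie in the commutative ring $\C[\partial_z][[h]]$. Combine the equations using the coefficients of the polynomial $\prod(X-Q_{\cC'})$, where the product is over $\cC'\ne\cC$ with $E_{\cC'}=E$. The result is
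\[
D\prod_{\cC'\ne\cC,\ E_{\cC'}=E}(Q_\cC-Q_{\cC'})(\partial_z;h)\;R_\cC=0 .
\]
The symbol of each factor has non-zero restriction to $E$, and $\C[E][[h]]$ is an integral domain. The coefficient of a suitable power of $h$ is therefore a polynomial $p$ with $p|_E\ne0$ and $p(\partial_z)R_\cC=0$.

Let $B=B_{\gamma_0}$ for one $\gamma_0\in\Gamma\cap\cC$. For $\gamma\in\Gamma\cap\cC$ we have $B_\gamma=A_\gamma B$ with $A_\gamma\in GL(n,\Q)$. Thus $R_\cC(z)=F(Bz)$, where
\[
F(\xi)=\sum_{\gamma\in\Gamma\cap\cC}m_\gamma c_{\gamma\nu}\,\chi(A_\gamma\xi+2\pi i\nu\kappa_\gamma).
\tag{2.5}
\]
Since $B$ is onto, $p(B^t\partial_\xi)F=0$, and this operator is not zero. For generic $y\in\R^n$, the plane $\R^n+iy$ misses the poles of all terms in (2.5). On this plane each term is a Schwartz function, because $A_\gamma$ is real and invertible and $\chi(\xi)=\prod_j(-2\sinh(\xi_j/2))^{-1}$. The Fourier transform of $F(\cdot+iy)$ is then continuous and supported in the zero set of a non-zero polynomial, so it vanishes. As $F$ is meromorphic, $F\equiv0$. The last assertion follows from (2.1).
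\end{proof}

\noindent\textbf{Proof of Theorem I.}
Let $\Gamma$ consist of the geodesics of $M$ and $M'$ with length in $\Q L$. Put $m_\gamma=1$ on $M$ and $m_\gamma=-1$ on $M'$, and choose $L_0$ dividing every $L_\gamma$. By (1.1), $\sum m_\gamma w_\gamma(T)=0$ for all $T$. Apply Proposition (2.3) for every $\nu$ and take the coefficient of $h^0$.

Conversely, if the sums (0.3) agree, then $R_\cC(T\theta)=0$ on each $\cT_\nu$, so $R_\cC\equiv0$ by Lemma (2.2). If no $\gamma\in\Gamma$ is resonant, (2.1) then gives $\sum m_\gamma w_\gamma(T)=0$ for all $T$. \qed

\medskip
\noindent\textbf{Proof of Theorem II.}
Let $\Gamma$ be the finite family of geodesics that have an iterate with length in $\Sigma$. Take $L_0=L$ and $m_\gamma=\pm1$ as before. All but finitely many $T\in\Sigma$ lie in a set $\cT_\nu$ whose intersection with $\Sigma$ is infinite. Proposition (2.3) applies to each such $\nu$. \qed

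\section{Inverse problems: Proofs of the corollaries}

\noindent\textbf{Proof of Corollary I.1.}
Suppose that $\cC$ has $m\ge1$ members in $M$, all copies of $\gamma$. Then $a^M_\cC=mw_{\gamma0}$, which is non-zero exactly at the multiples of $L_\gamma$. By Theorem I, $\cC$ has $m'\ge1$ members in $M'$. They are copies of some $\gamma'$ with $L_{\gamma'}=L_\gamma$, and
\[
m\,\epsilon_\gamma^N\chi(N\mu)=m'\epsilon_{\gamma'}^N\chi(N\mu')\qquad(N\ge1).
\tag{3.1}
\]
Apply Lemma (2.2) with $\Gamma=\{\gamma,\gamma'\}$, $L_0=L_\gamma$ and $\nu=1$. It shows that $\chi(\xi)$ and $\chi(\xi')$ are proportional, where $\xi\mapsto\xi'$ is the affine map which has linear part $(A^t)^{-1}$ and takes $\mu$ to $\mu'$, with $A$ as in (0.2).

This map must preserve the polar set $\bigcup_j\{\xi_j\in2\pi i\Z\}$. Hence, after a permutation, $\xi'_j=\pm\xi_j+2\pi ik_j$ with $k_j\in\Z$. So $A$ is a signed permutation matrix and $e^{\mu_j'}=e^{\pm\mu_j}$. Since the real parts are non-positive, a minus sign occurs only for elliptic $\mu_j$. If there are $f$ minus signs, then (3.1) with $N=4$ gives $m=(-1)^fm'$. Thus $f$ is even and $m=m'$. The same argument applies with $M$ and $M'$ exchanged. \qed

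\medskip
\noindent\textbf{Proof of Corollary I.2.}
Let $\cC$ be the class of $\gamma$.

(i) If $P_\gamma$ has real eigenvalues, then every member of $\cC$ has exponents in $\R+2\pi i\Q$. An eigenvalue of modulus one would then be a root of unity. So under either hypothesis, each member of $\cC$ in $M$ has $|e^{\mu_j}|<1$ for all $j$, and its set $\{e^{\mu_j}\}$ is closed under conjugation. It follows that $\epsilon^N\chi(N\mu)>0$ when $4\mid N$. Hence $a_\cC^M(T)>0$ for some $T$, and Theorem I shows that $\cC$ has a member in $M'$.

(ii) All Morse indices are zero. If $\gamma'\subset M'$ belongs to $\cC$, then $a^M_\cC(L_{\gamma'})=a^{M'}_\cC(L_{\gamma'})>0$, so $L_{\gamma'}\ge L_\gamma$. Proposition (2.3) with $\nu=0$ gives, in the notation of (2.5) with $\gamma_0=\gamma$,
\[
L_\gamma\,\chi(\xi)=\sum_{\gamma'}L_{\gamma'}\,\chi(A_{\gamma'}\xi).
\]
Near $\xi=B\theta$, all the arguments have negative real parts. There we may expand $\chi(\xi)=\sum_{x\in\Lambda}e^{x\cdot\xi}$, with $\Lambda=\{\frac12,\frac32,\dots\}^n$. Comparing coefficients gives an identity of indicator functions,
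\[
L_\gamma\mathbf 1_\Lambda=\sum_{\gamma'}L_{\gamma'}\mathbf 1_{A_{\gamma'}^t\Lambda}.
\]
Thus $A_{\gamma'}^t\Lambda\subset\Lambda$, so the entries of each $A_{\gamma'}$ are non-negative integers. One of the sets $A_{\gamma'}^t\Lambda$ contains $(\frac12,\dots,\frac12)$. The corresponding invertible matrix $A^t_{\gamma'}$ has row sums at most $1$, so it is a permutation matrix. Since $L_{\gamma'}\ge L_\gamma$, its term exhausts the left side, and there is no other $\gamma'$. The proof of Corollary I.1 now applies to $\gamma$ and $\gamma'$.

(iii) A bumpy geodesic on a surface without conjugate points is hyperbolic, and its iterates have index zero. Let its length be $\ell$, and write $e^\mu=\delta e^{-\lambda\ell}$ with $\delta=\pm1$ and $\lambda>0$. At a multiple $T$ of $\ell$, its term in (0.3) is $\ell/(2\sinh(\lambda T/2))$ if $\delta^{T/\ell}=1$, and $\ell/(2\cosh(\lambda T/2))$ otherwise.

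Fix any class. Within it the numbers $\lambda$ are commensurable, and $\lambda$ determines $Q$, since equal $\lambda$ forces $A=1$ in (0.2). Let $m(\ell,\delta,\lambda)$ be the number of members with these data in $M$, minus the number in $M'$. Suppose that $m\not\equiv0$, and let $\ell_0$ be the least $\ell$ in its support. Let $T_1$ be a common multiple of the numbers $2\ell$. For $T\in\ell_0+T_1\N$, Theorem I gives
\[
\sum_\lambda\Big(\frac{m(\ell_0,1,\lambda)}{\sinh(\lambda T/2)}+\frac{m(\ell_0,-1,\lambda)}{\cosh(\lambda T/2)}\Big)=0 .
\]
The left side is a rational function of a single exponential $e^{-\lambda_0T}$, so it vanishes for all real $T\ne0$. Its odd and even parts vanish separately. Letting $T\to\infty$ shows that all the coefficients are zero, a contradiction. \qed

\medskip
\noindent\textbf{Proof of Corollary II.1.}
If the second alternative fails, the primitive lengths are bounded along an infinite set $\Sigma$ of multiples of $L_\gamma$. A bumpy metric has finitely many closed geodesics of bounded length, so Theorem II applies. For the class $\cC$ of $\gamma$ we have $a^M_\cC>0$ on $\Sigma$. Hence $a^{M'}_\cC\not\equiv0$. \qed

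\section{Examples: Proof of Theorem III}

\subsection*{\S4.1: Two lemmas}
The first lemma lets us work near the geodesics that we construct.

\begin{stmt}{(4.1) Lemma.}
Let $K$ be a compact subset of a closed manifold $(M,g)$. There is a metric with the same jet as $g$ along $K$ for which every closed geodesic of rational length lies in $K$.
\end{stmt}

\begin{proof}
Let $\phi\ge0$ be smooth, flat on $K$ and positive elsewhere. Put $g_t=e^{2t\phi}g$ for $0<t<1$. Fix $T\in\Q_+$ and a large $m$. Consider the energy $e=m\sum_j d_{g_t}(y_j,y_{j+1})^2$ of closed $m$-gons with short sides, as a function of $(t,y_1,\dots,y_m)$. The set $\{e=T^2,\ \partial_te>0\}$ is a smooth hypersurface. A closed $g_t$-geodesic of length $T$ that is not contained in $K$ gives a critical point of the function $t$ on this hypersurface. By Sard's theorem, for almost every $t$ there is no such geodesic for any rational $T$.
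\end{proof}

Next consider, for $s\in\R$ and $(y,z)\in\R^n$, a metric
\[
ds^2+G(s)(dy,dy)+H(s)\big(dz+F(s,y)dy,\ dz+F(s,y)dy\big).
\tag{4.2}
\]
The variable $z$ may be absent. Suppose that the metric is invariant under
\[
\Phi(s,y,z)=(s-\ell,\varphi(y,z)),\qquad\varphi(y,z)=(Ay+y_0,\ Cz+v(y)),
\]
where $A$ and $C$ have positive eigenvalues different from $1$. The $s$-lines are geodesics. The unique fixed point of $\varphi$ gives a closed geodesic $\gamma$ of length $\ell$ in the quotient. The eigenvalues of $P_\gamma$ are those of $A$ and $C$ together with their inverses. Put $\psi=(\det G\det H)^{1/4}$ and $V=\psi''/\psi$. The function $V$ is $\ell$-periodic.

\begin{stmt}{(4.3) Lemma.}
For $T=N\ell$ we have $w_\gamma(T)=\ell\,|\det(I-P_\gamma^N)|^{-1/2}\,\Theta_V(T)$. The series $\Theta_V(T)$ depends only on $T$ and on the averages of polynomials in $V$ and its derivatives.
\end{stmt}

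\begin{proof}
Consider a geodesic that is closed up by $\Phi^N$. Its $z$-momentum is conserved and is fixed by $(C^t)^N$, so it is zero. The same argument then applies to its $y$-momentum. Hence the geodesic is $\gamma^N$. If $\mathcal K$ is the half-density kernel of $\cos t\sqrt\Delta$ on $\R\times\R^n$, then one orientation of $\gamma^N$ therefore contributes the singularity of
\[
(\det A\det C)^{N/2}\int_0^\ell\!\!\iint\mathcal K\big(t;\Phi^N(s,y,z),(s,y,z)\big)\,dz\,dy\,ds .
\]
The integrand has compact support, by finite propagation speed.

The kernel $\mathcal K$ is a convolution kernel in $z$. The $z$-integral thus gives $|\det(I-C^N)|^{-1}$ times the wave kernel of $D_s^2+V+G^{-1}(D_y,D_y)$, which is the action of $\Delta$ on half-densities independent of $z$. This is a convolution kernel in $y$. The $y$-integral gives $|\det(I-A^N)|^{-1}$ times the wave kernel of $D_s^2+V$. The three constants multiply to $|\det(I-P^N_\gamma)|^{-1/2}$.

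What remains is the singularity at $T$ for Hill's operator $D_s^2+V$ on $\R/\ell\Z$. Its WKB solutions are $\exp i\int(\tau+\sum_{j\ge1} h^jk_j)\,ds$, where the $k_j$ are universal polynomials in $V$ and its derivatives. The computation of \S1.2 with $n=0$ gives $\Theta_V(T)=\exp(-iT\sum_j h^j\langle k_j\rangle)$, where $\langle\cdot\rangle$ is the average in $s$.
\end{proof}

\subsection*{\S4.2: Proof of (a)}
Put $[a,b]=(\sinh a\sinh b)^{-1}$. Let $0<u<v$, and put $Z=\sinh(v+u)\sinh(v-u)=\sinh^2v-\sinh^2u$. The addition formulae give
\[
[2u,v+u]+[2u,v-u]=\frac{\sinh v}{Z\sinh u},\qquad
[2v,v-u]-[2v,v+u]=\frac{\sinh u}{Z\sinh v}.
\]
Subtracting, we obtain
\[
[2u,v+u]+[2u,v-u]+[2v,v+u]=[u,v]+[2v,v-u].
\tag{4.4}
\]
We must realize the five terms by geodesics that have the same factor $\Theta_V$.

Let $b\ge0$ be a narrow $1$-periodic bump of integral $1$, and put $V_t(s)=b(s)+b(s-t)$ for $\frac14\le t\le\frac12$. The bumps are disjoint, so $\Theta_{V_t}$ does not depend on $t$. Since $V_t\ge0$ and $V_t\not\equiv0$, the equation $\psi''=V_t\psi$ has a positive solution with $\psi(s+1)=e^{\rho(t)}\psi(s)$ and $\rho(t)>0$. As $b$ tends to a delta function, the trace $2\cosh\rho(t)$ of the monodromy matrix tends to $4+t(1-t)$. So for narrow $b$ the continuous function $\rho$ is not constant. It takes values $\rho_1<\rho_2$ with irrational ratio; let $\psi_1,\psi_2$ be the corresponding solutions.

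Choose small positive $\lambda_3,\dots,\lambda_n$ such that $\rho_1,\rho_2,\lambda_3,\dots,\lambda_n$ are independent over $\Q$, and let $c=\lambda_3+\dots+\lambda_n$. Define $u$ and $v$ by $v-u+c=\rho_1$ and $v+u+c=\rho_2$. Let $(\lambda_1,\lambda_2)$ be one of
\[
(-2u,\,v+u),\quad(2u,\,v-u),\quad(2v,\,-v-u);\qquad(u,\,v),\quad(2v,\,u-v).
\]
In each case $\sum_j\lambda_j=\rho_i$ for $i=1$ or $i=2$. Put $J_j=e^{2\lambda_js}$ for $j\ge2$ and $J_1=\psi_i^2/(J_2\cdots J_n)$. The metric $ds^2+\sum J_j^2dy_j^2$ has the form (4.2), with $\ell=1$, $A=\operatorname{diag}(e^{2\lambda_j})$ and $\psi=\psi_i$. Its closed geodesic is non-resonant, and
\[
w_\gamma(N)=\Theta(N)\prod_{j=1}^n(2\sinh N|\lambda_j|)^{-1},
\]
with the same $\Theta$ in all five cases. By (4.4) at $(Nu,Nv)$, the first three series have the same sum as the last two. The five sets $\{|\lambda_j|\}$ are distinct.

Embed thin tubes around the first three geodesics disjointly in the given manifold, extend the metric, and apply Lemma (4.1). Doing the same with the last two gives the second metric. \qed

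\subsection*{\S4.3: Proof of (b)}
Near $y=0$ in $\R/\Z\times\R$, consider the metric $(1-U)(ds^2+dy^2)$, where
\[
U\sim\alpha^2y^2+\sum_{k\ge3}u_k(s)y^k,\qquad\alpha>0,\quad\alpha/\pi\notin\Q .
\]
The circle $y=0$ is an elliptic geodesic of length $1$. After the factor $e^{is/h}$ is removed, the equation $\Delta=\tau^2$ has semi-classical Weyl symbol $p=2\zeta+\zeta^2+\eta^2+U$, where $\zeta,\eta$ are dual to $s,y$.

As in [CG], we use real formal series in $\zeta,y,\eta,h^2$, here with coefficients periodic in $s$, and the Moyal bracket $[a,b]=\frac ih(a\star b-b\star a)$. Give $y,\eta,\zeta,h$ the \emph{degrees} $1,1,2,2$, and put $I=(\eta^2+\alpha^2y^2)/2\alpha$. The part of $p$ of degree $2$ is $2(\zeta+\alpha I)$. The Birkhoff procedure gives
\[
e^{\ad X}p=\sum_lG_l(I,h^2)\zeta^l,
\]
where $X$ is a cubic form $X_3$ in $(y,\eta)$ plus terms of degree at least $4$. At each step it retains the average over $s$ and over the circles $I=\text{const}$.

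Let $S(I,h^2)=-\alpha I+S^\flat$ be the series without constant term that solves $\sum_lG_l\star S^{\star l}=0$. Write the Weyl quantization of $S$ as a function $\hat S(\hat I,h^2)$ of the operator $\hat I$. The formal Gaussian beams along the geodesic then have Floquet multipliers $\exp\frac ih(1+\hat S(hx,h^2))$ for $x=\frac12,\frac32,\dots$. These multipliers are intrinsic, and in terms of (0.1) they equal $e^{i\sigma}$. Hence
\[
\mu=i\alpha,\qquad\epsilon=1,\qquad Q(x;h)=-ih^{-1}\hat S^\flat(hx,h^2).
\]

Take $u_3=b\cos\Omega s$, with $b\ne0$, $\Omega\in2\pi\N$ and $\Omega>3\alpha$.

\begin{stmt}{(4.5) Lemma.}
The coefficient of the monomial $h^2$ in $S^\flat$ is
\[
c_0(\alpha)+\frac{c_1b^2}{(\Omega^2-\alpha^2)(\Omega^2-9\alpha^2)},
\]
with a universal constant $c_1\ne0$. All its other coefficients, those of $h^{2j}I^m$ with $3j+2m\ge4$, can be given arbitrary real values by the choice of $u_4,u_5,\dots$.
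\end{stmt}

\begin{proof}
Let $f(s)$ be the coefficient of $\eta^3$ in $X_3$. The equation for $X_3$ says that $(\partial_s+\eta\partial_y-\alpha^2y\partial_\eta)X_3$ is a universal non-zero multiple of $u_3y^3$. Eliminating the other three coefficients shows that $(\partial_s^2+\alpha^2)(\partial_s^2+9\alpha^2)f$ is a universal non-zero multiple of $u_3$. The $h^2$ term of $G_0$ comes from $\frac12[X_3,u_3y^3]$, and is a universal non-zero multiple of $\langle fu_3\rangle$. The only other contribution to the $h^2$ term of $S$ comes from $\alpha^2I\star I$. This proves the first assertion.

For the second, give $y,\eta,\zeta$ the \emph{weight} $1$ and $h$ the weight $\frac32$. In a Moyal product, each contraction in $(y,\eta)$ lowers the weight by $\frac12$, and each contraction in $(s,\zeta)$ raises it by $\frac12$. Let $a$ be $h^{2j}\zeta^l$ times a form of degree $m$ in $(y,\eta)$. It allows at most $m$ contractions of the first kind. So multiplication by $a$ raises weights by at least $3j+l+\frac m2$, and $\ad a$ raises them by at least $3j+l+\frac{m-3}2$. The latter number is positive if $a$ has degree at least $4$. On functions of $(s,y,h^2)$, the weight-preserving part of $\ad X$ is thus the triple contraction with $X_3$. This equals $c\,h^2f(s)\partial_y^3$, with $c\ne0$.

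Now add $u(s)y^k$ to $p$, where $k\ge4$. Modulo weight $>k$, this adds $u\exp(c\,h^2f\partial_y^3)y^k$ to $e^{\ad X}p$. The normal form is restored by generators of degree at least $4$ and weight at least $k$. Modulo weight $>k$, these only replace the added term by its average. Multiplication by a series in $I,h^2$ without constant term raises weights by at least $1$, which is the weight of $\zeta$. Since $G_1=2+\cdots$, the series $S$ changes by $-\frac12$ times that average, modulo weight $>k$. The change is therefore
\[
\sum_{3j+2m=k}c_{jk}\,\langle uf^j\rangle\,h^{2j}I^m+(\text{weight}>k),\qquad c_{jk}\in\R\setminus\{0\}.
\]
As $f$ is not constant, its powers are linearly independent. So $u_k$ can be chosen to give all coefficients of weight $k$ arbitrary values, without changing those of lower weight. Induction on $k$ and Borel's theorem complete the proof.
\end{proof}

Choose positive $\alpha_1,\alpha_2$ with $\alpha_1+\alpha_2=4\pi$ and $\alpha_1/\pi\notin\Q$, and let $\Omega=12\pi$. The two denominators in Lemma (4.5) are positive. So we can choose $b_1,b_2\ne0$ for which the two coefficients of $h^2$ agree. By the lemma we can then arrange that $S_2^\flat(I,h^2)=S_1^\flat(-I,h^2)$.

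The passage from $S$ to $\hat S$ preserves parity in $I$, so $Q_2(x;h)=Q_1(-x;h)$. Since $\chi$ is odd and $4\pi i$-periodic, (1.4) gives $w_{\gamma_2}(N)=-w_{\gamma_1}(N)$ for all $N\ge1$. Embed the two annuli disjointly in the given surface, extend the metric, and apply Lemma (4.1). \qed

\subsection*{\S4.4: Proof of (c)}
We suspend a Smale--Williams solenoid. For $t=6$ or $t=7$, let
\[
A=\begin{pmatrix}0&-7\\1&t\end{pmatrix}.
\]
Its determinant is $7$. Its eigenvalues are $3\pm\sqrt2$, respectively $(7\pm\sqrt{21})/2$, and all four exceed $1$. Let $C=\operatorname{diag}(e^{-c_1},e^{-c_2})$ with $\|C\|<\frac1{10}$, where $c_1,c_2$ are independent over $\Q$ modulo the span of the logarithms of these four eigenvalues.

On $Y=\R^2/\Z^2\times\{z\in\R^2:|z|<2\delta\}$ define
\[
f(y,z)=(Ay,\ Cz+v(y)),\qquad v(y)=\delta(\cos2\pi y_2,\ \sin2\pi y_2).
\]
Distinct points of the torus with the same image under $A$ have values of $v$ at least $2\delta\sin\frac\pi7$ apart. So $f$ embeds $Y$ in a compact subset of itself.

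Give the $y$-plane a Euclidean norm in which the eigenvectors of $A$ are orthogonal. Let $\beta(s)$ be smooth, equal to $0$ near $s=0$ and to $1$ near $s=1$. The metric
\[
ds^2+g_s=ds^2+|A^sdy|^2+\big|C^s(dz+\beta(s)C^{-1}dv)\big|^2
\]
on $[0,1]\times Y$ is compatible with gluing $(1,p)$ to $(0,f(p))$. It thus defines a metric near the compact suspension $K$ of $\bigcap_jf^j(Y)$. Double a compact smooth neighborhood of $K$, extend the metric, and apply Lemma (4.1).

We claim that for small $\delta$ the closed geodesics in $K$ are the closed $s$-lines. Locally, $\bigcap_jf^j(Y)$ is a Cantor set of graphs $z=\sum_{j\ge0}C^jv(y_{-j-1})$, where the $y_{-j}$ are successive preimages of $y$ under $A$. These graphs have slope $O(\delta)$. A geodesic in $K$ stays locally in one of them, so
\[
\ddot s=\tfrac12(\partial_sg_s)\big((\dot y,\dot z),(\dot y,\dot z)\big)\ge(c-O(\delta^2))|\dot y|^2,\qquad c>0 .
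\]
On a closed geodesic $\dot s$ is periodic. Hence $\dot y=0$ and $\dot z=0$, as claimed.

A periodic orbit of $f$ of period $\ell$ gives a geodesic of length $\ell$. A neighborhood of it has the form (4.2), with matrices $A^\ell$ and $C^\ell$, and with the constant potential $V=\frac14\log^2(7\det C)$. The map $f^N$ has $|\det(I-A^N)|$ fixed points. By Lemma (4.3),
\[
\sum_\gamma w_\gamma(N)=|\det(I-A^N)|\cdot\frac{(7\det C)^{N/2}\,\Theta_V(N)}{|\det(I-A^N)|\,|\det(I-C^N)|},
\]
and this is the same for $t=6$ and $t=7$.

Finally, let $\lambda>\lambda'>1$ be the eigenvalues of $A$. If $\lambda^a\lambda'^{\,b}=1$ with $a,b\in\Z$, then taking norms gives $a+b=0$, and so $a=b=0$. Thus all these geodesics are non-resonant. If a geodesic for $t=6$ were commensurable with one for $t=7$, their real exponents would span the same space over $\Q$. By the choice of $c_1$ and $c_2$, a positive power of $3+\sqrt2$ would then lie in $\Q(\sqrt{21})\cap\Q(\sqrt2)=\Q$. This is impossible. \qed

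\end{document}
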